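# A short proof that Weyl quantization on a Lie groupoid is strict

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landsman and Ramazan proved that the C\*-algebra of a Lie groupoid is a strict quantization of the dual of its Lie algebroid. We give a short self-contained proof. Continuity of the field at $\hbar=0$ follows by taking $j$-th roots in two inequalities for convolution powers. Dirac's condition follows by integrating a convolution product against a plane wave.

## 1. The theorem

Let $G\rightrightarrows M$ be a Lie groupoid with source $s$, target $t$ and $n$-dimensional fibres $G^q=t^{-1}(q)$. Manifolds are Hausdorff and second countable. A boundary is allowed, with the usual convention that $s$ and $t$ are locally projections $V\times\mathbb R^n\to V$.

**The classical side.** The Lie algebroid $A$ has fibres $A_q=T_qG^q$, anchor $\rho=Ts|_A$, and the bracket of left-invariant vector fields. A section $\xi$ of $A$ defines a fibrewise linear function $\tilde\xi$ on $A^*$. The Poisson bracket on $A^*$ is determined by
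$$
\{u,v\}=0,\qquad \{\tilde\xi,u\}=-\rho(\xi)u,\qquad \{\tilde\xi,\tilde\eta\}=-\widetilde{[\xi,\eta]}\qquad (u,v\in C^\infty(M)).\tag{1}
$$
Fix a smooth positive density on the vector bundle $A$. It gives a Lebesgue measure $dX$ on each $A_q$. Put
$$
\hat a(q,\theta)=\int_{A_q}e^{-i\theta(X)}a(q,X)\,dX,\qquad \mathcal P=\{\hat a: a\in C_c^\infty(A)\}.
$$
Integration by parts shows that $\mathcal P\subset C_0(A^*)$.

**The quantum side.** Left translation of the density gives a smooth Haar system of measures $\mu^q$ on the fibres $G^q$. Then $C_c^\infty(G)$ is a $*$-algebra under
$$
(k*l)(\gamma)=\int k(\eta)\,l(\eta^{-1}\gamma)\,d\mu^{t(\gamma)}(\eta),\qquad k^*(\gamma)=\overline{k(\gamma^{-1})}.
$$
The reduced norm $\|k\|$ is the supremum over $q$ of the norm of $\psi\mapsto\psi*k$ on $L^2(\mu^q)$. The completion is $C_r^*(G)$. Writing $|k|_p=\sup_q\|k\|_{L^p(\mu^q)}$, we have
$$
|l*k|_2\le |l|_2\,\|k\|,\qquad \|k\|\le\|k\|_I:=\max(|k|_1,|k^*|_1).\tag{2}
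$$
The first inequality holds by definition. The second is Schur's test for the kernel $k(\eta^{-1}\gamma)$.

**The Weyl exponential.** A connection on $A$ induces, by left translation, an affine connection on each $G^q$. The geodesic exponentials at the units form a smooth map $E$ from a neighbourhood of the zero section of $A$ to $G$. We use only that, for $X\in A_q$,
$$
t(E(X))=q,\qquad E(0_q)=q,\qquad \tfrac{d}{dr}E(rX)\big|_{r=0}=X.\tag{3}
$$
The Weyl exponential is $W(X)=E(-X/2)^{-1}E(X/2)$. It satisfies $W(-X)=W(X)^{-1}$, and it is a diffeomorphism from an open neighbourhood $U=-U$ of the zero section onto an open neighbourhood of $M$.

**The normal groupoid** [HS]. This is
$$
G_N=(\{0\}\times A)\cup((0,1]\times G)\rightrightarrows[0,1]\times M,
$$
where $A$ is a groupoid under fibrewise addition. Its smooth structure is given by the product structure on $(0,1]\times G$ and the chart
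$$
\widetilde W(0,X)=(0,X),\qquad \widetilde W(\hbar,X)=(\hbar,W(\hbar X))\quad(\hbar>0,\ \hbar X\in U).
$$
It is a Lie groupoid with smooth Haar system $\mu^{(0,q)}=dX$, $\mu^{(\hbar,q)}=\hbar^{-n}\mu^q$. These assertions about $W$ and $G_N$ are proved in §3.

Let $\mathcal A=C_c^\infty(G_N)$, with convolution written as juxtaposition. The maps
$$
\varphi_0(F)=\widehat{F(0,\cdot)}\in C_0(A^*),\qquad \varphi_\hbar(F)=\hbar^{-n}F(\hbar,\cdot)\in C_r^*(G)\quad(\hbar>0)
$$
are $*$-homomorphisms on $\mathcal A$.

**The quantization.** Fix an even real function $\kappa\in C^\infty(A)$, supported in $U$ and equal to $1$ near the zero section. For $f=\hat a\in\mathcal P$, put $\mathcal Q_0(f)=f$. For $\hbar>0$, put
$$
\mathcal Q_\hbar(f)(W(X))=\hbar^{-n}\kappa(X)\,a(X/\hbar)\quad(X\in U),\qquad \mathcal Q_\hbar(f)=0\ \text{ off } W(U).
$$

**Theorem** (Landsman [L1], Ramazan [R1]). *These data form a strict quantization of $A^*$ on $[0,1]$. That is:*

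**(a)** *The $\varphi_\hbar$ extend to surjective $*$-homomorphisms from $C_r^*(G_N)$ onto $C_0(A^*)$ for $\hbar=0$ and onto $C_r^*(G)$ for $\hbar>0$. They define a continuous field: for every $F\in C_r^*(G_N)$,*

- *the function $\hbar\mapsto\|\varphi_\hbar(F)\|$ is continuous and has supremum $\|F\|$;*
- *for each $u\in C[0,1]$ there is $uF\in C_r^*(G_N)$ with $\varphi_\hbar(uF)=u(\hbar)\varphi_\hbar(F)$.*

**(b)** *The space $\mathcal P$ is dense in $C_0(A^*)$ and closed under products, conjugation and Poisson brackets. There is a linear map $\mathcal Q:\mathcal P\to C_r^*(G_N)$ with $\varphi_\hbar\circ\mathcal Q=\mathcal Q_\hbar$ for all $\hbar\in[0,1]$ and $\mathcal Q(\bar f)=\mathcal Q(f)^*$.*

**(c)** *Dirac's condition holds. In fact, for $f,g\in\mathcal P$ and $0<\hbar\le1$,*
$$
\Big\|\frac i\hbar[\mathcal Q_\hbar(f),\mathcal Q_\hbar(g)]-\mathcal Q_\hbar(\{f,g\})\Big\|\le C_{f,g}\,\hbar .
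$$

This contains Theorems 1 and 2 and Corollary 1 of [L1].

## 2. Earlier proofs, and what is new

Rieffel [Ri] treated the case of nilpotent Lie groups. Nistor, Weinstein and Xu [NWX] proved a formal version for general Lie groupoids. Landsman [L1] obtained (a) and (b) by applying a theorem of Lee to the primitive spectrum of $C_r^*(G_N)$. He quoted Dirac's condition from Ramazan's thesis [R1].

The simplest earlier proof of the whole theorem that I know is that of Ramazan and Landsman–Ramazan [R1, LR], which also covers full C\*-algebras. It has two parts.

- **Continuity** comes from a general theorem on fields of groupoids, suggested by Skandalis and based on Blanchard's work [B]. Full norms are upper semicontinuous, reduced norms are lower semicontinuous, and the two agree at $\hbar=0$ because $A$ is amenable. See [LR, §5] and the summary in [L2, §2].
- **Dirac's condition** comes from writing a convolution kernel in a chart, differentiating in $\hbar$, changing variables, and comparing with the Fourier transform of the Poisson bracket. The local formula for that transform contains derivatives of the Haar density [R2]. The calculation is only sketched in [LR].

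Racanière [Ra] later proved a commutator formula for a larger class of symbols. He pairs kernels with test functions and differentiates a fourfold integral in coordinates.

The theorem is therefore known. What is new here is the replacement of both parts of its proof by short direct arguments.

1. Lemma 1 obtains both semicontinuities at once from (2) and Plancherel's theorem. It uses no primitive spectra, full C\*-algebras, amenability or theory of $C(X)$-algebras.
2. Lemma 2 computes the pairing of a product with a plane wave, instead of its kernel. The Poisson bracket appears directly in the form (1). No Jacobian or derivative of the density has to be computed, and inversion is never expanded.

Several ingredients have precedents. Playing convolution powers against volume growth is a classical device for group algebras; see Hulanicki [H]. Stoiber [S] uses rapid decay, through smooth functional calculus, to prove continuity for fields of étale groupoids. Expanding the group law inside a phase is Rieffel's method for Lie groups [Ri]. The Taylor expansion of the product and the bracket formula in §3 appear in [R3] and are reproved here.

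## 3. Coordinates

We use two standard facts from calculus.

**Division by $\hbar$.** If $\Phi(\hbar,z)$ is smooth and $\Phi(0,z)=0$, then $\Phi/\hbar=\int_0^1(\partial_1\Phi)(r\hbar,z)\,dr$ is smooth up to $\hbar=0$.

**The inverse function theorem along a submanifold** [GP, Ch. 1, §8]. Suppose a smooth map restricts to a diffeomorphism between two closed submanifolds and has invertible differential along the first. Then it is a diffeomorphism between open neighbourhoods of them. If $M$ has a boundary, this still applies to the maps below: they respect boundaries, because $\partial G=t^{-1}(\partial M)=s^{-1}(\partial M)$.

Since $T_qG=T_qM\oplus A_q$, (3) shows that $E$ is a diffeomorphism near the zero section. Choose local coordinates $q$ on $M$ and a local frame of $A$ of volume one. Then $E(q,X)$, for small $X\in\mathbb R^n$, gives coordinates on $G$. In these coordinates $\mu^q=J(q,X)\,dX$, where $J$ is smooth and positive and $J(q,0)=1$.

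Define smooth maps $S$ and $m$ by
$$
S(q,X)=s(E(q,X)),\qquad E(q,X)\,E(S(q,X),Y)=E(q,m(q,X,Y)).
$$
The unit laws give $S(q,0)=q$, $m(q,X,0)=X$ and $m(q,0,Y)=Y$. Taylor's formula therefore reads
$$
\begin{aligned}
S(q,X)&=q+\rho_qX+O(|X|^2),\\
m(q,X,Y)&=X+Y+B_q(X,Y)+O(|X|^3+|Y|^3),
\end{aligned}\tag{4}
$$
with $B_q$ bilinear. On $G^q$, the left-invariant vector field of the constant section $Y$ is
$$
X\mapsto \tfrac{d}{dr}m(q,X,rY)\big|_{r=0}=Y+B_q(X,Y)+O(|X|^2).
$$
Taking the commutator of two such fields at $X=0$ gives the bracket of constant sections:
$$
[Y,Z]_q=B_q(Y,Z)-B_q(Z,Y).\tag{5}
$$

**The map $W$.** By its definition, $W(q,X)=E(S(q,-X/2),w(q,X))$, where $w$ is smooth, $w(q,0)=0$ and $m(q,-X/2,w)=X/2$. By (4), $w=X+O(|X|^2)$. So $W$ has invertible differential along the zero section and is a diffeomorphism near it.

**The groupoid $G_N$.** Define $\widetilde E$ in the same way as $\widetilde W$, with $E$ in place of $W$. Near $\hbar=0$,
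$$
\widetilde E^{-1}\widetilde W(\hbar,q,X)=\big(\hbar,\ S(q,-\hbar X/2),\ \hbar^{-1}w(q,\hbar X)\big).
$$
This map is smooth, preserves $\hbar$, and is the identity at $\hbar=0$. Its differential is thus invertible there, so $\widetilde E$ is also a chart of $G_N$.

In the chart $\widetilde E$, the target of $(\hbar,q,X)$ is $(\hbar,q)$. The source, product and Haar measure are given by
$$
\begin{aligned}
S(q,\hbar X)&=q+\hbar\rho_qX+O(\hbar^2),\\
m_\hbar(q,X,Y):=\hbar^{-1}m(q,\hbar X,\hbar Y)&=X+Y+\hbar B_q(X,Y)+O(\hbar^2),\\
\mu^{(\hbar,q)}&=J(q,\hbar X)\,dX .
\end{aligned}\tag{6}
$$
All three are smooth up to $\hbar=0$, where they give the structure of $A$. Inversion is smooth, being $X\mapsto-X$ in the chart $\widetilde W$.

Finally, $G_N$ is Hausdorff. Indeed, the continuous map $G_N\to[0,1]\times G$ that collapses each $A_q$ to $q$ separates any two points not both in the chart $\widetilde W$. So $G_N$ is a Lie groupoid with a smooth Haar system.

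## 4. Continuity of the norm

**Lemma 1.** *For $F\in\mathcal A$, the function $N(\hbar)=\|\varphi_\hbar(F)\|$ is continuous on $[0,1]$.*

*Proof.* On $(0,1]$, the functions $\varphi_\hbar(F)$ are supported in one compact subset of $G$ and vary continuously in the supremum norm. They therefore vary continuously in $\|\cdot\|_I$, and $N$ is continuous there by (2).

For continuity at $0$, the C\*-identity lets us replace $F$ by $F^*F$. So assume $F=F^*$, and put $f=\varphi_0(F)$. For $H\in\mathcal A$ and $p=1,2$, let
$$
|H|_{p,\hbar}=\sup_q\|H\|_{L^p(\mu^{(\hbar,q)})}.
$$
This is continuous in $\hbar\in[0,1]$, because $(\hbar,q)\mapsto\int|H|^p\,d\mu^{(\hbar,q)}$ is continuous and compactly supported.

Let $\hbar>0$ and $j\ge1$. Self-adjointness gives $\|\varphi_\hbar(F^j)\|=N(\hbar)^j$, so (2) yields
$$
|F^{j+1}|_{2,\hbar}\le |F|_{2,\hbar}\,N(\hbar)^j,\qquad N(\hbar)^j\le|F^j|_{1,\hbar}.\tag{7}
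$$
In particular, $N$ is bounded.

At $\hbar=0$, the product is ordinary convolution on the vector spaces $A_q$. By Plancherel's theorem, with the dual measures on the $A_q^*$,
$$
c_j:=|F^j|_{2,0}=\sup_q\|f^j\|_{L^2(A_q^*)}.
$$
We claim that
$$
c_j^{1/j}\to\|f\|_\infty,\qquad |F^j|_{1,0}\le Cj^{n/2}c_j,\tag{8}
$$
with $C$ independent of $j$.

For the limit, note that $c_j\le c_1\|f\|_\infty^{j-1}$. Conversely, if $0<\lambda<\|f\|_\infty$, then $|f|>\lambda$ on a nonempty open subset of some fibre. Hence $c_j\ge\delta\lambda^j$ for some $\delta>0$ independent of $j$.

For the inequality, fix a fibre metric on $A$. The function $F(0,\cdot)$ is supported in the balls of some radius $R$ over a compact subset of $M$. So $F^j(0,\cdot)$ is supported in the balls of radius $jR$ over the same set. These have volume $O(j^n)$, and Cauchy–Schwarz completes the proof of (8).

Now let $L$ be any limit point of $N(\hbar)$ as $\hbar\to0$. Passing to the limit in (7), with $j$ fixed, gives
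$$
c_{j+1}\le c_1L^j,\qquad L^j\le Cj^{n/2}c_j .
$$
If $f=0$, the second inequality gives $L=0$. Otherwise $c_1>0$, and we take $j$-th roots in both and let $j\to\infty$. In either case $L=\|f\|_\infty=N(0)$. ∎

## 5. The commutator

**Lemma 2.** *Let $F,H\in\mathcal A$, $f=\varphi_0(F)$ and $g=\varphi_0(H)$. Then $D=\frac i\hbar(FH-HF)$ extends to an element of $\mathcal A$, and $\varphi_0(D)=\{f,g\}$.*

*Proof.* Convolution on $A$ is commutative, so $FH-HF$ vanishes at $\hbar=0$. Division by $\hbar$ gives $D\in\mathcal A$.

For small $\hbar$, any given element of $\mathcal A$ is supported in the chart $\widetilde E$, with $X$ in a fixed compact subset of $A$. To see this, choose a relatively compact open set $O\subset A$ containing the part of the support at $\hbar=0$. For small $\varepsilon$, the part of the support outside $\widetilde E([0,\varepsilon)\times O)$ is compact and misses $\hbar=0$. So $\hbar$ is bounded away from $0$ on that part.

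Fix $(q,\theta)\in A^*$ and use the coordinates of §3 near $q$. Put
$$
a_\hbar(x,X)=F(\widetilde E(\hbar,x,X))\,J(x,\hbar X),
$$
and define $b_\hbar$ from $H$ in the same way. For small $\hbar$, integrate $F$ against the plane wave $\chi=e^{-i\theta(X)}$ on the fibre over $(\hbar,q)$:
$$
\sigma_\hbar(F):=\int\chi\, F\,d\mu^{(\hbar,q)}=\int e^{-i\theta(X)}a_\hbar(q,X)\,dX .
$$
This is smooth in $\hbar$, and $\sigma_0(F)=f(q,\theta)$. We use the same notation for other elements of $\mathcal A$.

Fubini's theorem and left invariance give
$$
\begin{aligned}
\sigma_\hbar(FH)&=\iint\chi(\gamma\eta)\,F(\gamma)\,H(\eta)\,d\mu^{s(\gamma)}(\eta)\,d\mu^{(\hbar,q)}(\gamma)\\
&=\iint e^{-i\theta(m_\hbar(q,X,Y))}\,a_\hbar(q,X)\,b_\hbar(S(q,\hbar X),Y)\,dY\,dX .
\end{aligned}
$$
Here $X$ and $Y$ range over a fixed bounded set. By (6), uniformly on that set, the integrand equals
$$
e^{-i\theta(X+Y)}\,a_\hbar(q,X)\,\Big(1+\hbar\,(\rho_qX)\cdot\partial_q-i\hbar\,\theta(B_q(X,Y))\Big)b_\hbar(q,Y)+O(\hbar^2).
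$$
The first term integrates to $\sigma_\hbar(F)\sigma_\hbar(H)$. In the other two, replacing $a_\hbar,b_\hbar$ by $a_0,b_0$ costs only $O(\hbar^2)$. The Fourier transform turns multiplication by $X$ into $i\partial_\theta$. Hence
$$
\sigma_\hbar(FH)=\sigma_\hbar(F)\,\sigma_\hbar(H)+i\hbar\,P(f,g)+O(\hbar^2),\tag{9}
$$
where
$$
P(f,g)=(\rho_q\partial_\theta f)\cdot\partial_qg+\theta\big(B_q(\partial_\theta f,\partial_\theta g)\big).
$$
The derivatives are taken at $(q,\theta)$, so $\partial_\theta f$ and $\partial_\theta g$ are vectors in $A_q\otimes\mathbb C$. Linear and bilinear maps are extended over $\mathbb C$.

Exchange $F$ and $H$ in (9) and subtract. The products $\sigma_\hbar(F)\sigma_\hbar(H)$ cancel exactly. Multiplying by $i/\hbar$, letting $\hbar\to0$ and using (5), we get
$$
\begin{aligned}
\varphi_0(D)(q,\theta)&=P(g,f)-P(f,g)\\
&=(\rho_q\partial_\theta g)\cdot\partial_qf-(\rho_q\partial_\theta f)\cdot\partial_qg-\theta\big([\partial_\theta f,\partial_\theta g]_q\big).
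\end{aligned}
$$
The last expression is bilinear in $df$ and $dg$, and it agrees with (1) on the coordinate functions. It is therefore $\{f,g\}(q,\theta)$. ∎

## 6. Proof of the theorem

**(b)** For $f=\hat a\in\mathcal P$, define
$$
\mathcal Q(f)(\widetilde W(\hbar,X))=\kappa(\hbar X)\,a(X),
$$
and extend by zero. The set $\{(\hbar,X):X\in\operatorname{supp}a,\ \hbar X\in\operatorname{supp}\kappa\}$ is a compact subset of the domain of $\widetilde W$. So $\mathcal Q(f)\in\mathcal A$, and $\varphi_\hbar(\mathcal Q(f))=\mathcal Q_\hbar(f)$ by definition.

In this chart inversion is $X\mapsto-X$. Since $\kappa$ is real and even, and $\bar f$ is the Fourier transform of $\overline{a(-X)}$, we get $\mathcal Q(\bar f)=\mathcal Q(f)^*$.

It follows that $\mathcal P=\varphi_0(\mathcal A)$. This is a $*$-algebra, and it is closed under Poisson brackets by Lemma 2. It separates points of $A^*$ and vanishes at no point, because the restrictions of $a$ to any two distinct fibres can be arbitrary test functions. By Stone–Weierstrass it is dense in $C_0(A^*)$.

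**(a)** Let $F\in\mathcal A$, and consider the operators that define its reduced norm. At a unit $(\hbar,q)$ with $\hbar>0$, the operator is $\psi\mapsto\psi*\varphi_\hbar(F)$ on $L^2(G^q)$. At $(0,q)$ it is convolution by $F(0,\cdot)$ on $L^2(A_q)$, which has norm $\sup_{A_q^*}|\varphi_0(F)|$. Thus
$$
\|F\|=\sup_{\hbar\in[0,1]}\|\varphi_\hbar(F)\|.\tag{10}
$$
So each $\varphi_\hbar$ extends to $C_r^*(G_N)$. Both (10) and Lemma 1 pass to the completion by uniform approximation.

The range of $\varphi_0$ contains $\mathcal P$. For $\hbar>0$, the range of $\varphi_\hbar$ contains $C_c^\infty(G)$, since $\mathcal A$ contains $u\otimes k$ for all $u\in C_c^\infty((0,1])$ and $k\in C_c^\infty(G)$. A $*$-homomorphism of C\*-algebras has closed range, so every $\varphi_\hbar$ is surjective.

For $u\in C^\infty[0,1]$ and $F\in\mathcal A$, the pointwise product $uF$ lies in $\mathcal A$ and satisfies $\varphi_\hbar(uF)=u(\hbar)\varphi_\hbar(F)$. By (10), $\|uF\|\le\|u\|_\infty\|F\|$. This product therefore extends to $C[0,1]\times C_r^*(G_N)$.

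**(c)** By Lemma 2 and injectivity of the Fourier transform, the element
$$
\frac i\hbar[\mathcal Q(f),\mathcal Q(g)]-\mathcal Q(\{f,g\})\in\mathcal A
$$
vanishes at $\hbar=0$. So it equals $\hbar T$ for some $T\in\mathcal A$. Applying $\varphi_\hbar$ and using (10) gives (c), with $C_{f,g}=\|T\|$. ∎

The version with opposite signs in [L1, §6] follows by composing with $\theta\mapsto-\theta$, which reverses the bracket (1).

## 7. Addendum: full C\*-algebras

The same proof gives the version for full C\*-algebras in [LR]. As in [Re], the full norm is the supremum over all $*$-representations bounded by $\|\cdot\|_I$. It satisfies (2), so Lemma 1 holds unchanged. Only (10) needs a new argument.

The inequality $\ge$ in (10) holds because each $\|\varphi_\hbar(\cdot)\|$ is a C\*-seminorm on $\mathcal A$ bounded by $\|\cdot\|_I$.

For the converse, let $u\in C^\infty[0,1]$, $c>\|u\|_\infty$ and $v=(c^2-|u|^2)^{1/2}$. Then
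$$
(uF)^*(uF)+(vF)^*(vF)=c^2F^*F,
$$
so $\|uF\|\le c\|F\|$. Hence $C[0,1]$ acts on $C^*(G_N)$ by central multipliers.

Let $\pi$ be an irreducible representation of $C^*(G_N)$. By Schur's lemma there is $\hbar_0$ with $\pi(uF)=u(\hbar_0)\pi(F)$ for all $u$ and $F$. Take $0\le u\le1$ with $u(\hbar_0)=1$, and shrink its support to $\hbar_0$. The bound $\|\pi(F)\|\le\|uF\|_I$ then gives
$$
\|\pi(F)\|\le\max\big(|F|_{1,\hbar_0},|F^*|_{1,\hbar_0}\big)\qquad(F\in\mathcal A).
$$

If $\hbar_0>0$, this says that $\pi$ factors through $\varphi_{\hbar_0}$ and an $I$-bounded representation of $C_c^\infty(G)$. If $\hbar_0=0$ and $F=F^*$, it gives $\|\pi(F)\|^j\le|F^j|_{1,0}$, so $\|\pi(F)\|\le\|\varphi_0(F)\|_\infty$ by (8). The C\*-identity extends this to all $F$.

In both cases $\|\pi(F)\|\le\|\varphi_{\hbar_0}(F)\|$. Taking the supremum over $\pi$ proves (10). ∎
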